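\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,top=3cm,bottom=3cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[An elementary solution to Anderson's problem]{An elementary solution to Anderson's problem on quasi-complete local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Anderson asked for a Noetherian local ring that is weakly quasi-complete but
not quasi-complete. Two such rings were found in 2026, one through Jensen's
theorem on completions of UFDs and the other through an example of Nagata. We
show that $\mathbf Z_{(p)}[x,y]/(x^2,y^2)$ already has this property. The proof
works directly from the definitions and Krull's intersection theorem. By a
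separate short argument we also give an explicit example that is an excellent
regular local ring of dimension two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Chevalley~\cite[Lemma~7]{Chevalley} proved that in a complete Noetherian local
ring, a decreasing sequence of ideals with zero intersection eventually enters
every power of the maximal ideal. A Noetherian local ring satisfying this
conclusion is called weakly quasi-complete, and it is quasi-complete when all
its quotients satisfy it as well~\cite{Anderson}. Problem~\ref{prob:8a} below,
due to Anderson, asks for a ring that separates the two notions. Its solution
is the principal result, Theorem~3.3, of the collection of Jiang, Li, Sun, Wang,
Xiao and Yu~\cite{JiangEtAl}. This note gives a simpler proof of that theorem.
The other problems in the collection are independent of it and are not treated
here.

We know of two earlier solutions. The first, found by the Rethlas
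system~\cite{JiangEtAl,JuEtAl}, uses a local UFD with completion
$\mathbf C[[x,y,z]]/(x^2-yz)$ and trivial generic formal fiber. That ring comes
from a theorem of Jensen~\cite{Jensen}, proved by a transfinite construction.
The second, recorded in~\cite{JuEtAl} and credited there to GPT-5.4-Pro, uses
Nagata's ring $k^p[[X,Y]][k]$ with $k=\mathbf F_p(u_1,u_2,\dots)$, from the
appendix of~\cite{Nagata}. Both solutions rest on a substantial existing
construction of a Noetherian ring. Both then apply Farley's
criterion~\cite{Farley} for weak quasi-completeness of a domain, and pass to a
quotient that is not weakly quasi-complete.

Theorem~\ref{thm:main} needs none of these results. We observe that weak
quasi-completeness survives the adjunction of an element of square zero, while
two such adjunctions destroy quasi-completeness unless the base ring is
complete. Starting from $\mathbf Z_{(p)}$ gives
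\[
   \mathbf Z_{(p)}[x,y]/(x^2,y^2),
\]
which is visibly Noetherian and local. Its dimension is one, the least possible,
since decreasing sequences of ideals in an Artinian ring are eventually
constant. Square-zero extensions were among the approaches that Rethlas tried
without success~\cite[\S4.3]{JuEtAl}. The sequence of ideals in our last step
comes from the familiar device of approximating a line of irrational slope.

The ring above has nilpotents, whereas the earlier examples are two-dimensional
UFDs. The problem does not ask for a domain, but Theorem~\ref{thm:regular} shows
that a two-dimensional UFD can also be had from a single equation. There we keep
the strategy of~\cite{JiangEtAl,JuEtAl}, namely a trivial generic formal fiber
together with an analytically reducible curve. Jensen's theorem is replaced by
Weierstrass preparation, whose use in computing formal fibers is classical;
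compare~\cite{MatsumuraFibres}. The proof of Theorem~\ref{thm:main} does not
depend on this supplement.

\section{Statement of the problem}\label{sec:statement}

We write $\m_R$ for the maximal ideal of a Noetherian local ring $R$, and
$\widehat R$ for its completion.

\begin{problem}[Problem 8a of \cite{CFFG}]\label{prob:8a}
Consider the following condition on a decreasing sequence
$I_1\supseteq I_2\supseteq\cdots$ of ideals in a Noetherian local ring $R$:
\begin{equation}\label{eq:qc}
   \text{for each $k\ge1$ there is an $s$ such that}\quad
   I_s\subseteq\Bigl(\bigcap_{n}I_n\Bigr)+\m_R^k .
\end{equation}
Call $R$ \emph{quasi-complete} if all decreasing sequences satisfy
\eqref{eq:qc}, and \emph{weakly quasi-complete} if all those with zero
intersection do. Find a weakly quasi-complete ring that is not quasi-complete.
\end{problem}

\section{Proofs}\label{sec:proofs}

The first subsection is the complete solution. The second contains the regular
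example.

\subsection{Solution to Problem~\ref{prob:8a}}

Say that a decreasing sequence of ideals of $R$ \emph{tends to zero} if each
power $\m_R^k$ contains one of its terms, and hence all later ones. We use
Krull's intersection theorem \cite[Theorem~8.10]{Matsumura} in the following
form: every ideal $I$ of a Noetherian local ring $R$ satisfies
$I=\bigcap_k(I+\m_R^k)$.

\begin{theorem}\label{thm:main}
For every prime $p$, the Noetherian local ring
$\mathbf Z_{(p)}[x,y]/(x^2,y^2)$ is weakly quasi-complete but not
quasi-complete. More generally, the same holds for
\[
   R=A[x,y]/(x^2,y^2)
\]
whenever $A$ is a weakly quasi-complete Noetherian local ring that is not
complete.
\end{theorem}

\begin{proof}
The ring $\mathbf Z_{(p)}$ is weakly quasi-complete, because its nonzero ideals
are the powers of its maximal ideal. It is not complete, because it is countable
and $\mathbf Z_p$ is not. So it suffices to prove the general statement.

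\smallskip
\noindent\emph{Step 1: if $A$ is weakly quasi-complete, so is $B=A[x]/(x^2)$.}
The ring $B=A\oplus Ax$ is Noetherian and local, with $\m_B=\m_A\oplus Ax$. Let
$(I_n)$ be a decreasing sequence of ideals of $B$ with zero intersection. Let
$J_n$ and $L_n$ be the images of $I_n$ under the $A$-linear maps
$a+bx\mapsto a$ and $a+bx\mapsto b$. These form decreasing sequences of ideals
of $A$, and $I_n\subseteq J_n+L_nx$. It is therefore enough to show that both
sequences tend to zero.

From $x(a+bx)=ax$ we get $J_nx\subseteq I_n$. Hence $\bigcap_nJ_n=0$, and
$(J_n)$ tends to zero.

Now let $b\in\bigcap_nL_n$. Given $n$ and $k$, choose $r\ge n$ with
$J_r\subseteq\m_A^k$. There is an $a\in J_r$ with $a+bx\in I_r$, so
\[
   bx=(a+bx)-a\in I_n+\m_B^k .
\]
As $k$ is arbitrary, Krull's theorem gives $bx\in I_n$. As $n$ is arbitrary,
$b=0$. Hence $\bigcap_nL_n=0$, and $(L_n)$ also tends to zero.

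Applying Step~1 twice shows that $R$ is a weakly quasi-complete Noetherian local
ring.

\smallskip
\noindent\emph{Step 2: $R$ is not quasi-complete.}
The elements $1,x,y,xy$ form an $A$-basis of $R$. Fix
$\alpha\in\widehat A\setminus A$ and put
\[
   I_n=\bigl\{\,bx+cy+dxy \;:\; b,c,d\in A,\quad
        c-\alpha b\in\m_A^n\widehat A\,\bigr\}.
\]
These are decreasing $A$-submodules of $R$. They are ideals, since
$xI_n+yI_n\subseteq Axy\subseteq I_n$.

If $bx+cy+dxy$ lies in every $I_n$, then $c=\alpha b$. Since $\alpha\notin A$,
the element $b$ is not a unit of $A$. Elements of
$\m_R^2=\m_A^2+\m_Ax+\m_Ay+Axy$ also have a nonunit coefficient of $x$. Thus
every element of $(\bigcap_nI_n)+\m_R^2$ has its coefficient of $x$ in $\m_A$.
But each $I_s$ contains $x+\alpha_sy$, where $\alpha_s\in A$ is congruent to
$\alpha$ modulo $\m_A^s\widehat A$. So \eqref{eq:qc} fails for $k=2$.
\end{proof}

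\subsection{A regular solution to Problem~\ref{prob:8a}}

Besides basic properties of completions and regular local rings, this subsection
uses two classical facts.
\begin{enumerate}
\item[(i)] A complete Noetherian local ring is weakly quasi-complete
\cite[Lemma~7]{Chevalley}.
\item[(ii)] Let $W$ be a complete discrete valuation ring with uniformizer
$\pi$. Every element of $W[[t]]$ not divisible by $\pi$ is a unit times a monic
polynomial in $W[t]$ (Weierstrass preparation,
\cite[Chapter~VII, \S3, no.~8]{Bourbaki}).
\end{enumerate}

\begin{theorem}\label{thm:regular}
Let $W$ be a complete discrete valuation ring with uniformizer $\pi$, such as
$\mathbf Z_p$ or $\mathbf C[[\pi]]$, and set
\[
   A=W[t]_{(\pi,t)},\qquad B=A[z]/(z^2+tz-t^3-\pi).
\]
Then $B$ is an excellent regular local ring of dimension two, in particular a
UFD, and it is weakly quasi-complete but not quasi-complete.
\end{theorem}

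\begin{proof}
Write $\kappa=W/\pi W$.

\smallskip
\noindent\emph{Step 1: structure of $B$.}
The ring $B$ is free over $A$ with basis $1,z$, and $B/\m_AB=\kappa[z]/(z^2)$.
So $B$ is local of dimension two, with $\m_B=(\pi,t,z)$. The defining equation
gives $\pi\in(t,z)^2$. Hence $B$ is regular, with regular system of parameters
$t,z$. It is excellent because it is essentially of finite type over $W$. The
completion $\widehat B=B\otimes_A\widehat A$ is regular, hence a domain, and it
is free of rank two over $\widehat A=W[[t]]$.

\smallskip
\noindent\emph{Step 2: $B$ is weakly quasi-complete.}
Let $H$ be a nonzero ideal of $\widehat B$. Since $\widehat B$ is a domain
integral over $W[[t]]$, the ideal $H$ contains a nonzero element of $W[[t]]$.
Write this element as $\pi^eg$ with $\pi\nmid g$. Applying (ii) to $g$ shows
that $H$ contains a nonzero element of $W[t]$. Thus $H\cap B\ne0$.

Now let $(I_n)$ be a decreasing sequence of ideals of $B$ with zero
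intersection. By faithful flatness $I_n\widehat B\cap B=I_n$, so the ideal
$\bigcap_nI_n\widehat B$ meets $B$ in zero and must itself be zero. By (i), the
sequence $(I_n\widehat B)$ tends to zero. Contracting to $B$, so does $(I_n)$.

\smallskip
\noindent\emph{Step 3: $B$ is not quasi-complete.}
By Hensel's lemma there is a $u\in t\kappa[[t]]$ with $u^2+u=t$. We have
$u\notin\kappa(t)$: otherwise $u$, being integral over $\kappa[t]$, would be a
polynomial, and $u^2+u$ could not have degree one. Since
$(tu)^2+t(tu)-t^3=0$, reduction of $A$ modulo $\pi$ extends to a homomorphism
\[
   \varphi\colon B\longrightarrow\kappa[[t]],\qquad \varphi(z)=tu .
\]
The elements $1$ and $tu$ are linearly independent over $\kappa(t)$, so
$\ker\varphi=\pi B$. The decreasing ideals $I_n=\varphi^{-1}(t^n\kappa[[t]])$
therefore satisfy $\bigcap_nI_n=\pi B\subseteq\m_B^2$.

For each $s$, choose $u_s\in tW[t]$ whose reduction modulo $\pi$ is congruent to
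$u$ modulo $t^s$. Then $z-tu_s\in I_s$. This element is not in $\m_B^2$, because
$tu_s\in\m_B^2$ and $z\notin\m_B^2$. So \eqref{eq:qc} fails for $k=2$.
\end{proof}

\end{document}
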